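# Sharp forms of the correspondence between tangles and hierarchical clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluck proved tangle duality for maximum-submodular functions, and showed that their tangles are the clusters of dendrograms, with an explicit function for single linkage. She asked for necessary and sufficient conditions for the Exactness Lemma behind duality, and whether other clustering algorithms have set functions defined directly from the metric.

We show that the Exactness Lemma and shifting are each equivalent to a condition on pairs of sets. This gives duality under a hypothesis strictly weaker than structural submodularity. Under that hypothesis we determine exactly when the tangles form a dendrogram. We also realise every dendrogram by the tangles of a graph cut function. Finally, single linkage is, apart from ties, the only linkage rule whose clusters can even be counted by the tangles of a function depending continuously on the metric.

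## 1. Definitions and known results

Let $U$ be a finite set with $|U|\ge2$, and write $\overline X=U\setminus X$. All set functions $\kappa:2^U\to\mathbb R$ are symmetric, meaning $\kappa(X)=\kappa(\overline X)$. A *system* is a family $S\subseteq2^U$ closed under complements. An example is $S_k=\{X:\kappa(X)<k\}$.

**Tangles.** A *tangle* of $S$ is a family $\mathcal T\subseteq S$ such that:

- (T1) $X\in\mathcal T$ or $\overline X\in\mathcal T$ for each $X\in S$;
- (T2) any three members, not necessarily distinct, have a common point;
- (T3) no member is a singleton.

A tangle *of order $k$* is a tangle of $S_k$. The *core* of $\mathcal T$ is $\bigcap\mathcal T$.

**Decompositions.** A *pre-decomposition* is a tree with all degrees 1 or 3, together with sets $\gamma(s,t)=\overline{\gamma(t,s)}$ *displayed* on its directed edges. At each inner node $s$, the three sets $\gamma(s,t)$ must cover $U$. The *atom* of a leaf $t$ with neighbour $s$ is $\gamma(s,t)$, and may be empty. The *width* is the largest value of $\kappa$ on a displayed set. A pre-decomposition is *in $S$* if it displays only members of $S$, and *over $\mathcal A$* if its atoms lie in $\mathcal A$.

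It is a *decomposition* if the three sets at each inner node are disjoint. Equivalently, the atoms partition $U$ and $\gamma(s,t)$ is the union of the atoms on the side of $t$. An *exactification* of a pre-decomposition is a decomposition on the same tree in which each atom is a subset of the original atom.

**Dendrograms.** A *dendrogram* is a right-continuous family $(\theta(r))_{r\ge0}$ of increasingly coarse partitions of $U$. It starts with the singletons and ends with $\{U\}$. For a metric $d$, the blocks of the *single linkage* dendrogram $\theta_d^{SL}(r)$ are the components of the graph $G_r$ joining points at distance at most $r$.

We say that $\kappa$ *represents* $\theta$ if, for every $r\ge0$, taking cores is a bijection from the tangles of order $e^{-r}$ to the non-singleton blocks of $\theta(r)$.

### Known results

Call $\kappa$ *maximum-submodular* if $\max(\kappa(X\cap Y),\kappa(X\cup Y))\le\max(\kappa(X),\kappa(Y))$ for all $X,Y$. In our terminology, Fluck [1] proved the following for functions with $\kappa(\emptyset)=0$.

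- **(F1)** For maximum-submodular $\kappa$, every pre-decomposition has an exactification of no larger width. Hence tangles and decompositions are dual.
- **(F2)** The function $\max_{x\in X,\,y\notin X}e^{-d(x,y)}$, which is not submodular in general, represents $\theta_d^{SL}$.
- **(F3)** Every dendrogram is represented by a maximum-submodular function. Conversely, every such function with values in $(0,1)$ on nonempty proper subsets represents a dendrogram. She credits this converse to Bowler.

For submodular functions, exactness and duality are due to Robertson and Seymour [2]. Their Exactness Lemma, as stated in [3, Lemma 2.10], does not increase $\kappa$ on any edge.

Diestel, Erde and Weißauer [4] proved duality for *structurally submodular* systems. For bipartitions, this means that $X,Y\in S$ implies $X\setminus Y\in S$ or $Y\setminus X\in S$. Their theorem already contains the duality in (F1), and its hypothesis is the weakest condition on pairs of sets that I know to have been used for it.

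There are also general duality theorems with more complex hypotheses. Diestel and Oum [5] assume *separability*, which says that suitable shifts exist. Von Bergen and Diestel [7] assume *richness*. Lyaudet, Mazoit and Thomassé [6] give a sufficient *pushing* condition on partitions, and characterise their duality by a *refining* condition on whole trees.

Complete and average linkage are known to produce dendrograms that depend discontinuously on the metric [8, 9]; see also [10].

## 2. New results

Call $\kappa$ **trimmable** if, whenever $X\cap Y\ne\emptyset$, there is a nonempty $F\subseteq X\cap Y$ with
$$\kappa(X\setminus F)\le\kappa(X)\quad\text{or}\quad\kappa(Y\setminus F)\le\kappa(Y).$$
This is the two-part case of the weak submodularity of [6]. The application to branch-width there also requires the condition for three-part partitions, where one $F$ must work for several sets at once.

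**Theorem A (exactness).** For a symmetric function $\kappa$, the following are equivalent.

(a) $\kappa$ is trimmable.

(b) *Shifting.* Whenever $P\cup Q=U$, there are complementary sets $P'\subseteq P$ and $Q'\subseteq Q$ such that $\kappa(X\cap P')\le\kappa(X)$ for all $X\subseteq P$, and $\kappa(Y\cap Q')\le\kappa(Y)$ for all $Y\subseteq Q$.

(c) *The Exactness Lemma.* Every pre-decomposition has an exactification that does not increase $\kappa$ on any edge.

(d) For every cut function $\tau$ of a positively weighted triangle on three new points, the function $X\mapsto\kappa(X\cap U)+\tau(X\setminus U)$ satisfies the width form of exactness in (F1).

This answers Fluck's question on exactness and shifting. Section 7 shows why the width form needs the strengthening in (d).

Call a system $S$ *trimmable* if its *indicator*, equal to 0 on $S$ and 1 elsewhere, is trimmable. Explicitly, for intersecting $X,Y\in S$ there must be a nonempty $F\subseteq X\cap Y$ with $X\setminus F\in S$ or $Y\setminus F\in S$. If $\kappa$ is trimmable, so is every $S_k$.

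**Theorem B (duality).** Let $S$ be a trimmable system. Let $\mathcal A\subseteq2^U$ be closed under subsets and contain all singletons. Then exactly one of the following exists: a tangle of $S$ disjoint from $\mathcal A$, or a decomposition in $S$ over $\mathcal A$.

In particular, if every $S_k$ is trimmable, then the largest order of a tangle equals the branch-width. Trimmable systems properly include the structurally submodular ones.

The next theorem replaces the sufficient condition in (F3) by a characterisation.

**Theorem C (when tangles are clusters).** Suppose that every $S_k$ is trimmable. Suppose also that $\kappa(\emptyset)=0$, that $\kappa>0$ on nonempty proper subsets, and that any two points are separated by a member of $S_1$. Then $\kappa$ represents a dendrogram if and only if the following hold for all $k\in(0,1]$.

1. For every partition of $U$ into members of $S_k$, some decomposition in $S_k$ has each atom contained in a part.
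2. If $U\setminus\{v\}$ is a disjoint union of members of $S_k$, then $\{v\}\in S_k$.

The representations in (F2) and (F3) can be achieved with classical submodular functions. We say that $X$ *splits* $B$ if $B$ meets both $X$ and $\overline X$.

**Theorem D (submodular representation).** Every dendrogram on $U$ is represented by the cut function of a positively weighted outerplanar graph on $U$. Moreover, $\theta_d^{SL}$ is represented by
$$\sigma_d(X)=\int_0^\infty\#\{\text{components of }G_r\text{ split by }X\}\,e^{-r}\,dr,$$
which is submodular and depends continuously on $d$.

Finally, we prove a converse to (F2). Write $d(A,B)=\min_{a\in A,\,b\in B}d(a,b)$. A **linkage rule** assigns a number $\ell(A,B)=\ell(B,A)$ to disjoint nonempty subsets of a finite metric space, such that:

- (L1) $\ell(A,B)$ depends only on the matrix $(d(a,b))_{a\in A,b\in B}$, up to reordering rows and columns;
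- (L2) $\ell(A,B)\ge d(A,B)$, with equality when both sets are singletons.

Single, complete and average linkage are examples. We assume neither continuity nor monotonicity of $\ell$.

The associated algorithm starts with singletons. Each step finds the least value of $\ell$ between current clusters and merges one or more pairs attaining it. Ties may be handled in any way. Let $\theta_d^\ell(r)$ be the partition when this least value first exceeds $r$, or $\{U\}$ if it never does.

**Theorem E (uniqueness of single linkage).** Let $\ell$ be a linkage rule.

1. Suppose that for each $U$ there are a finite set $W$ and functions $\kappa_d:2^W\to\mathbb R$ depending continuously on the metric $d$ on $U$. Suppose that the number of $\kappa_d$-tangles of order $e^{-r}$ always equals the number of non-singleton blocks of $\theta^\ell_d(r)$. Then $\theta_d^\ell=\theta_d^{SL}$ for every metric with pairwise distinct distances.
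2. Suppose that functions $\kappa_d$ on $U$ represent $\theta_d^\ell$ for all $d$, and that for each $X$ the value $\kappa_d(X)$ depends only on the distances between $X$ and $\overline X$. Then $\theta_d^\ell=\theta_d^{SL}$ for every metric on $U$.

Fluck's phrase "directly from the metric" is informal. It needs some restriction, since one could always run the algorithm and then apply (F3). Theorem E answers her question negatively for linkage rules under two readings. Part 1 allows any ground set, any formula built from continuous operations, and any way of matching tangles with clusters.

## 3. Proof of Theorem A

We begin with three sources of trimmable functions.

- Symmetric submodular functions satisfy $\kappa(X\setminus Y)+\kappa(Y\setminus X)\le\kappa(X)+\kappa(Y)$. So $F=X\cap Y$ works.
- For maximum-submodular functions, $\kappa(X)\ge\kappa(Y)$ implies $\kappa(X\cap\overline Y)\le\kappa(X)$. Again $F=X\cap Y$ works.
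- Let $\kappa_1,\kappa_2$ be trimmable on disjoint sets $U_1,U_2$, and let $\Phi$ be nondecreasing in both arguments. Then
$$X\mapsto\Phi\bigl(\kappa_1(X\cap U_1),\kappa_2(X\cap U_2)\bigr)\tag{1}$$
is trimmable: choose $F$ inside a set $U_i$ that meets $X\cap Y$.

**(a) ⇒ (b).** The induction follows the pattern of the separability proof in [4].

Write $P'\preceq P$ if $P'\subseteq P$ and $\kappa(X\cap P')\le\kappa(X)$ for all $X\subseteq P$. This relation is reflexive and transitive. We need complementary sets $P'\preceq P$ and $Q'\preceq Q$.

Take a counterexample with $O=P\cap Q$ as small as possible. Then $O\ne\emptyset$. We first note that
$$Q_1\preceq Q\ \text{ and }\ P\cup Q_1=U\quad\Longrightarrow\quad Q_1=Q.\tag{2}$$
Otherwise $(P,Q_1)$ has a smaller intersection, and by transitivity a solution for it solves $(P,Q)$.

Let $v\in O$. By minimality there are complementary sets $P'\preceq P\setminus\{v\}$ and $Q'\preceq Q$. By (2), $Q'=Q$, so $P'=P\setminus O$. Thus $P\setminus O\preceq P\setminus\{v\}$ for every $v\in O$. In other words,
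$$\kappa(X\setminus O)\le\kappa(X)\quad\text{whenever }X\subseteq P\text{ and }O\not\subseteq X.\tag{3}$$
By symmetry, the same holds for subsets of $Q$.

The pair $(P\setminus O,Q)$ is not a solution, so some $X\subseteq P$ has $\kappa(X\setminus O)>\kappa(X)$. Likewise, some $Y\subseteq Q$ has $\kappa(Y\setminus O)>\kappa(Y)$. By (3), both contain $O$, so $X\cap Y=O$.

By (a) and symmetry, we may assume $\kappa(X\setminus F)\le\kappa(X)$ for some nonempty $F\subseteq O$. Applying (3) to $X\setminus F$ gives
$$\kappa(X\setminus O)\le\kappa(X\setminus F)\le\kappa(X),$$
a contradiction.

**(b) ⇒ (c).** Given $X$ and $Y$, apply (b) to $P=\overline{Y\setminus X}$ and $Q=\overline{X\setminus Y}$. The sets $X\cap P'$ and $Y\cap Q'$ are disjoint and have union $X\cup Y$. Their values are at most $\kappa(X)$ and $\kappa(Y)$, respectively. Doing this successively for the three pairs of atoms proves (c) for trees with one inner node. A one-edge tree needs no change.

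For a larger tree, we use induction. Choose an edge $st$ between inner nodes. Let $T_s$ be the side of $s$ together with $t$ as a new leaf, and define $T_t$ symmetrically. Exactify the two restricted pre-decompositions by induction, obtaining $\gamma_s$ and $\gamma_t$.

Put $P=\gamma_s(t,s)$ and $Q=\gamma_t(s,t)$. The atoms at the new leaves have only shrunk, so $P\supseteq\gamma(t,s)$ and $Q\supseteq\gamma(s,t)$. Hence $P\cup Q=U$, and (b) supplies $P'$ and $Q'$.

The atoms at the original leaves of $T_s$ partition $P$; intersect them with $P'$. Similarly, intersect those of $T_t$ with $Q'$. The resulting atoms partition $U$ and define an exactification on the whole tree.

On each edge of $T_s$, including $st$, the set pointing away from $t$ is now $X\cap P'$, where $X\subseteq P$ is its value under $\gamma_s$. So $\kappa$ has not increased. The same holds on $T_t$.

**(c) ⇒ (a).** Let $X_1\cap X_2\neq\emptyset$ and put $X_3=\overline{X_1\cup X_2}$. Exactify the three-leaf star with these atoms. This gives a partition of $U$ into sets $X_i'\subseteq X_i$ with $\kappa(X_i')\le\kappa(X_i)$. The sets $X_1\setminus X_1'$ and $X_2\setminus X_2'$ lie in $X_1\cap X_2$. At least one is nonempty, and it serves as $F$.

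**(a) ⇒ (d).** The sum in (d) is trimmable by (1). It therefore satisfies (c), and hence the width form.

**(d) ⇒ (a).** Take $X_1,X_2,X_3$ as above, and put $t_i=C-\kappa(X_i)$. On new points $z_1,z_2,z_3$, give the edge $z_iz_j$ weight $(t_i+t_j-t_l)/2$, where $\{i,j,l\}=\{1,2,3\}$. For large $C$ these weights are positive, and $\tau(\{z_i\})=t_i$.

The star with atoms $X_i\cup\{z_i\}$ has width $C$. An exactification of width at most $C$ has atoms $X_i'\cup\{z_i\}$ with $\kappa(X_i')\le C-t_i=\kappa(X_i)$. Conclude as in (c) ⇒ (a). ∎

## 4. Proof of Theorem B

Given Theorem A, the argument is the classical one [2, 3]; alternatively, one could feed (b) into the framework of [5]. The new point is that trimmability suffices.

Suppose both objects exist. Direct each tree edge so that its displayed set lies in the tangle. Some node is a sink. At a leaf, this puts a member of $\mathcal A$ in the tangle. At an inner node, it gives three members with empty intersection. Both are impossible.

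Now suppose that no tangle is disjoint from $\mathcal A$. By Theorem A for the indicator of $S$, it suffices to find a pre-decomposition in $S$ over $\mathcal A$. We use induction on the number of $X\in S$ with $X,\overline X\notin\mathcal A$.

If there is no such $X$, then $\mathcal T=\{X\in S:\overline X\in\mathcal A\}$ satisfies (T1). If $\mathcal T$ meets $\mathcal A$, we obtain a one-edge decomposition. Otherwise $\mathcal T$ satisfies (T3), so it must violate (T2). Then three members of $S\cap\mathcal A$ cover $U$, and they form the required star.

Otherwise, choose such an $X$ minimal under inclusion. It is nonempty, since $\emptyset\in\mathcal A$. By induction there are decompositions $D_1$ and $D_2$ in $S$, over $\mathcal A\cup2^X$ and $\mathcal A\cup2^{\overline X}$ respectively. We may assume that each has an atom outside $\mathcal A$. Neither is then a single edge, since the complement of that atom would not be an allowed atom.

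An atom $X'\notin\mathcal A$ of $D_1$ satisfies $X'\subseteq X$ and $\overline{X'}\notin\mathcal A$. By minimality $X'=X$. Since atoms are disjoint, there is exactly one such leaf.

In $D_2$, enlarge each atom outside $\mathcal A$ to $\overline X$. At each of these leaves, attach a copy of $D_1$: delete this leaf and the leaf with atom $X$, and join their neighbours by an edge displaying $X$ and $\overline X$. The result is a pre-decomposition in $S$ over $\mathcal A$.

For the statement on branch-width, let $\mathcal A$ consist of the sets of size at most one, and prune empty leaves.

Structurally submodular systems are trimmable, with $F=X\cap Y$. To see that the converse fails, use (1) with $\Phi=\max$ and the cut functions of two paths $abc$ and $a'b'c'$. Then $S_2$ is trimmable and contains $X=\{a,b,a'\}$ and $Y=\{a,a',b'\}$. It contains neither $X\setminus Y=\{b\}$ nor $Y\setminus X=\{b'\}$. ∎

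## 5. Proofs of Theorems C and D

Let $\pi_k$ be the partition of $U$ into classes of points not separated by any member of $S_k$.

**Lemma 1.** The function $\kappa$ represents $\theta$ if and only if, for every $r\ge0$ and $k=e^{-r}$, we have $\theta(r)=\pi_k$ and every tangle of order $k$ has at least two points in its core.

*Proof.* The family $\mathcal T_v=\{X\in S_k:v\in X\}$ is a tangle exactly when $\{v\}\notin S_k$. This holds whenever the class of $v$ is not a singleton. The core of $\mathcal T_v$ is that class, and any tangle whose core contains $v$ equals $\mathcal T_v$.

So taking cores is always a bijection from the tangles with at least two core points to the non-singleton classes of $\pi_k$. The lemma follows. ∎

### Proof of Theorem C

The hypotheses make $r\mapsto\pi_{e^{-r}}$ a dendrogram. By Lemma 1, we must show that conditions 1 and 2 hold exactly when no tangle of $S_k$ has a core of size at most one.

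If condition 1 fails, apply Theorem B with $\mathcal A$ the family of subsets of the parts. We obtain a tangle containing the complement of every part, so its core is empty. If condition 2 fails, then $\mathcal T_v$ is a tangle with core $\{v\}$.

Conversely, assume both conditions, and let $\mathcal T$ be a tangle with core $K$. The members of $S_k\setminus\mathcal T$ have union $U\setminus K$. While two sets of this cover overlap, trim one of them within $S_k$. This preserves the union, and by (T2) the trimmed set is still outside $\mathcal T$. We end with a partition of $U\setminus K$ into members of $S_k\setminus\mathcal T$.

If $K=\emptyset$, then $\mathcal T$ contains no subset of a part. Together with condition 1, this contradicts Theorem B. If $K=\{v\}$, condition 2 gives $\{v\}\in\mathcal T_v=\mathcal T$, contradicting (T3). ∎

For maximum-submodular $\kappa$, each $S_k$ is closed under unions, so both conditions are immediate. This recovers the converse in (F3).

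### Proof of Theorem D

Given $\theta$, order $U$ linearly so that every block of every $\theta(r)$ is an interval. For a non-singleton block $B$, let $C_B$ be the cycle through $B$ in this order, taken as a double edge if $|B|=2$. Let $c_r(X)$ be either

- the number of blocks of $\theta(r)$ split by $X$, or
- half the number of edges between $X$ and $\overline X$ in the cycles $C_B$ with $B\in\theta(r)$.

Put $\kappa(X)=\int_0^\infty c_r(X)e^{-r}\,dr$.

The first choice is submodular, being a weighted hypergraph cut function. For $\theta=\theta_d^{SL}$ it is $\sigma_d$. It is continuous in $d$, because a small change of $d$ changes $G_r$ only for $r$ in a set of small measure.

The second choice is the cut function of a weighted graph. Its edges join consecutive points or the two ends of a block. Blocks are nested or disjoint intervals, so the graph is outerplanar.

With either choice:

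- $c_r(X)=0$ if $X$ splits no block of $\theta(r)$, and $c_r(X)\ge1$ otherwise;
- $c_r(X)\le1$ if $X$ is an interval contained in one block of $\theta(r)$.

Fix $r$ and $k=e^{-r}$. If $X$ splits a block of $\theta(r)$, then $c_s(X)\ge1$ for all $s\ge r$, so $\kappa(X)\ge k$. Thus members of $S_k$ are unions of blocks of $\theta(r)$.

Let $B$ be a block that first appears at a height $h>r$. Let $B_1,\dots,B_p$ be its *children*, the blocks that merge to form it, listed in order. If $X=B_i$ or $X=B_1\cup\dots\cup B_i$, then $c_s(X)=0$ for $s<h$ and $c_s(X)\le1$ for $s\ge h$. Hence $\kappa(X)\le e^{-h}<k$.

Each block of $\theta(r)$ is either $U$ or such a child, so it belongs to $S_k$. Therefore $\pi_k=\theta(r)$.

Let $\mathcal T$ be a tangle of order $k$, and suppose it contains a block $B$ as above. Take the least $i$ with $B_1\cup\dots\cup B_i\in\mathcal T$. Then $B_i\in\mathcal T$. Otherwise the three sets
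$$B_1\cup\dots\cup B_i,\qquad\overline{B_1\cup\dots\cup B_{i-1}},\qquad\overline{B_i}$$
would violate (T2).

Descending from $U\in\mathcal T$, we find a block of $\theta(r)$ in $\mathcal T$. It has at least two points by (T3). Every member of $\mathcal T$ meets it, and therefore contains it. Lemma 1 completes the proof. ∎

## 6. Proof of Theorem E

### Part 1

Let $N(d,r)$ be the number of non-singleton blocks of $\theta_d^\ell(r)$. Call $r$ *regular for $d$* if $e^{-r}$ is not a value of $\kappa_d$. All but finitely many $r$ are regular.

For regular $r$, the family $\{X:\kappa_{d'}(X)<e^{-r}\}$ is constant for $d'$ near $d$. Hence
$$N(d',r)=N(d,r)\quad\text{for all metrics }d'\text{ sufficiently close to }d.\tag{4}$$
This is all that we use about tangles. We exploit it by perturbing ties, an idea from the classical discontinuity examples [8, 9].

**Lemma 2.** Suppose that the smallest distance $m$ between distinct points is attained exactly on the edges of a tree $G$, not necessarily spanning. Let $m'$ be the next smallest distance, or $\infty$ if there is none. Then $N(d,r)=1$ for every regular $r\in(m,m')$.

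*Proof.* The number of non-singleton clusters can increase only in a step that merges two singletons. The value of such a step is their distance. This proves the lemma when $G$ has one edge.

Otherwise, we use induction on the number of edges. Let $v$ be a leaf of $G$, let $w$ be its neighbour, and let $ww'$ be another edge. Raising distances from $m$ to values at most $2m$ preserves the triangle inequality.

Choose a small $\eta>0$ with $m+\eta<\min(r,2m)$. Obtain $d_1$ from $d$ by raising $vw$ to $m+\eta$. By induction, there is an $s\in(m,m+\eta)$, regular for $d_1$, with $N(d_1,s)=1$.

Obtain $d_2$ from $d_1$ by raising all edges of $G-v$ other than $ww'$ to $m+\varepsilon<s$. For small $\varepsilon>0$, (4) gives $N(d_2,s)=1$.

On $d_2$, the first step merges $w$ and $w'$. Any two singleton blocks of $\theta_{d_2}^\ell(s)$ are at distance greater than $s$. The only pair with distance in $(s,r]$ is $vw$, and $w$ is no longer a singleton. So no two singletons merge between heights $s$ and $r$, and $N(d_2,r)=1$.

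Since $\eta$ can be arbitrarily small, (4) gives $N(d,r)=1$. ∎

Call a pair $(A,B)$ of disjoint nonempty sets in a metric space *critical* if:

- $m=d(A,B)$ is attained by exactly one pair $(a,b)\in A\times B$; and
- each of $A$ and $B$ has a spanning tree whose edges are shorter than $m$.

**Lemma 3.** Every critical pair satisfies $\ell(A,B)=d(A,B)$.

*Proof.* We use induction on $|A|+|B|$, over all metric spaces. Two singletons are covered by (L2). So assume $|A|\ge2$, and suppose that $h=\ell(A,B)>m$.

We build an auxiliary space from two or three *parts*. If $|B|\ge2$, the parts are $A$ and $B$. If $|B|=1$, they are $A$, $B$ and a copy $A^*$ of $A$. In either case, exactly two parts are not singletons.

Let $F$ be the union of the spanning trees of the parts, using the copied tree on $A^*$. Form a weighted graph $H$ with the following edges:

- all pairs between $A$ and $B$, with their original distances, and their copies between $A^*$ and $B$ if $A^*$ is present;
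- the edges $e\in F$, with weights satisfying $\max(d(e),3m/4)<\omega(e)\le m$.

Let $\rho_\omega$ be the shortest-path metric of $H$. Under the natural projection to $A\cup B$, every edge weight is at least the original distance of its ends. By the triangle inequality, the distances between $A$ and $B$, and between $A^*$ and $B$, are therefore the original ones.

Every path with at least two edges is longer than $3m/2$. Hence $\rho_\omega(e)=\omega(e)$ for $e\in F$, and nonadjacent points are at distance greater than $3m/2$.

Choose the weights $\omega(e)$ distinct and smaller than $m$. We claim that the algorithm first merges along the edges of $F$, in increasing order of weight.

Suppose it has done so for the edges lighter than $e$. Then $e$ is the unique closest pair of points in different clusters. The two clusters it joins form a critical pair inside one part. By the induction hypothesis, their linkage value is $\omega(e)$. By (L2), all other linkage values are larger. This proves the claim.

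After these steps the clusters are the parts. By (L1) and (L2), all remaining linkage values are at least $h'=\min(h,3m/2)>m$. Thus
$$N(\rho_\omega,r)=2\qquad\text{for }m<r<h'.$$

Let all weights on $F$ tend to $m$, and let $\rho$ be the limit metric. By (4), $N(\rho,r)=2$ for every $r\in(m,h')$ that is regular for $\rho$.

However, the smallest distance of $\rho$ is $m$. It is attained exactly on $F$, the pair $ab$, and the copy of $ab$ if present. These edges form a tree, which contradicts Lemma 2. ∎

Now let $d$ have pairwise distinct distances. At each step, single linkage merges a critical pair $(A,B)$. By Lemma 3 its linkage value is $d(A,B)$, and by (L2) every other pair of current clusters has a larger value. Inductively, the two algorithms make the same merges at the same heights. This proves Part 1.

### Part 2

Let $\emptyset\ne X\ne U$ and $m=d(X,\overline X)$. Let $d'$ be the shortest-path metric of the complete bipartite graph between $X$ and $\overline X$, weighted by $d$. It agrees with $d$ across the cut, and distinct points on the same side are at distance at least $2m$.

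On $d'$, the first step merges a pair across the cut at height $m$. Thus $X$ splits a block of $\theta_{d'}^\ell(m)$. By Lemma 1,
$$\kappa_d(X)=\kappa_{d'}(X)\ge e^{-m}.$$
Consequently, no set with $\kappa_d(X)<e^{-r}$ separates two points at distance at most $r$. By Lemma 1 again, each component of $G_r$ lies in one block of $\theta_d^\ell(r)$.

Conversely, (L2) implies that each block of $\theta_d^\ell(r)$ is connected in $G_r$. The two partitions are therefore equal. ∎

## 7. Two limits on further characterisations

The proof of Theorem A shows that the edgewise Exactness Lemma can be tested on three-leaf trees. For the width form alone, no bounded tree size suffices.

**Proposition 4.** For each $n\ge3$, there is a symmetric $\{0,1\}$-valued function for which the width form of exactness holds on all trees with at most $n$ leaves, but fails on a tree with $n+1$ leaves.

*Proof.* Let $U=\{0,\dots,n\}\cup\{o\}$. Let $S^+$ consist of the singletons, their complements, and all initial and final segments of $\{0,\dots,n\}$, possibly empty, each with or without $o$.

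The system $S^+$ is structurally submodular. For an initial and a final segment, both differences are again segments. For any other pair, one difference has at most one point.

Obtain $S$ by deleting $\{0\}$, $\{n\}$ and their complements, and take the indicator of $S$.

Consider a path of inner nodes $1,\dots,n-1$ with $\gamma(j,j+1)=\{j+1,\dots,n\}$. Attach a leaf with atom $\{j\}$ to node $j$. Attach further leaves with atoms $\{0,o\}$ and $\{n,o\}$ to nodes $1$ and $n-1$, respectively. This is a pre-decomposition in $S$ with $n+1$ leaves. An exactification in $S$ would have to retain both overlapping atoms, so none exists.

Now take a pre-decomposition with at most $n$ leaves. If its width is 1, any exactification will do, and one exists by Theorem A for the zero function. Otherwise, exactify it in $S^+$ by Theorem A. We are done unless $\{0\}$ or $\{n\}$ is an atom. By symmetry, assume that $\{0\}$ is.

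Atoms avoiding both $0$ and $n$ have at most one point. So the atom containing $n$ is neither $\{n\}$ nor $\{n,o\}$, since otherwise there would be at least $n+1$ leaves. Hence neither of these two sets is displayed.

The original atom at the leaf of $\{0\}$ lies in $S$, so it contains some $x\in\{1,o\}$. Move $x$ to that leaf. Each displayed set $X$ avoiding $0$ becomes $X\setminus\{x\}\in S^+$. This set is not $\overline{\{0\}}$. It is not $\{n\}$ either, by the previous paragraph and because $\{1,n\}\notin S^+$. We have obtained an exactification in $S$. ∎

Trimmability of an explicitly listed system can be checked in polynomial time. Unless P = NP, no such condition characterises duality itself.

**Proposition 5.** Given a system $S$ as a list, it is coNP-hard to decide whether the dichotomy of Theorem B holds for all $\mathcal A$.

*Proof.* Take a CNF formula with variables $1,\dots,n$, in which no clause contains a variable twice. Let $U$ consist of points $z_1,\dots,z_4$, a pair $V_0=\{p,q\}$, and a $2\times2$ array $V_i$ for each variable. The two rows of $V_i$ stand for *true*, and its two columns for *false*. A *line* is a row or a column.

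An assignment $\alpha$ defines a partition $P_\alpha$ of $U$ into the sets $\{z_j\}$, the set $V_0$, and the two chosen lines of each array.

For a clause $C$, define $P_C$ similarly. Split the arrays of its variables according to the values falsifying $C$, and leave the other arrays whole. Let $X_C$ consist of $z_1,z_2$ and one of the two lines of each split array.

Fix a decomposition $D_C$ with atoms $P_C$ that displays $X_C$, splits $\{z_1\}$ directly off $X_C$, and splits $\{z_3\}$ directly off $\overline{X_C}$. Put $X_0=\{z_1,z_2,p\}$. Let $S$ consist of the following sets and their complements:

- $\emptyset$, $X_0$, all $\{z_j\}$, all $V_i$, and all lines;
- the sets displayed by the decompositions $D_C$;
- the sets $\{z_j\}\cup V_0\cup\dots\cup V_i$ for $j\in\{1,3\}$ and $0\le i\le n$.

This list has polynomial size. Its only members with exactly two points $z_j$ are $X_0$, the $X_C$, and their complements. Only $X_0$ and $\overline{X_0}$ split $V_0$. Every member meets each array in the empty set, a line, or the whole array.

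*Suppose $\alpha$ satisfies the formula.* Let $\mathcal A$ consist of the subsets of parts of $P_\alpha$. For any tangle $\mathcal T$, a set covered by two members of $S\setminus\mathcal T$ is not in $\mathcal T$. A tangle disjoint from $\mathcal A$ would therefore omit all $V_i$, then all sets in the third item, and then both $X_0$ and $\overline{X_0}$. This contradicts (T1).

In a decomposition in $S$ over $\mathcal A$, the nonempty atoms would be the parts of $P_\alpha$. Some edge has two points $z_j$ on each side. So $X_0$ or some $X_C$ would be a union of parts. This is impossible, since $X_0$ splits $V_0$ and $\alpha$ falsifies no clause. Thus the dichotomy fails.

*Suppose the formula is unsatisfiable.* Let $\mathcal A$ be as in Theorem B. The two objects never coexist, by the first step in Section 4, so it suffices to find one.

If some point $v$ lies in no member of $S\cap\mathcal A$, then $\{X\in S:v\in X\}$ is a tangle disjoint from $\mathcal A$. If $X_0,\overline{X_0}\in\mathcal A$, there is a one-edge decomposition.

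In the remaining case, $V_0\in\mathcal A$. Moreover, $\mathcal A$ contains both rows or both columns of each array, since a missing row and a missing column would leave their common point uncovered. Hence $P_\alpha\subseteq\mathcal A$ for some $\alpha$.

This assignment falsifies a clause $C$. Splitting the remaining arrays of $D_C$ according to $\alpha$ gives a decomposition in $S$ over $\mathcal A$. Thus the dichotomy holds. ∎
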